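# Complete intersections for time-reversible models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-reversible substitution models are the standard choice in phylogenetic inference. For a general stationary distribution they are not equivariant, and complete intersections for their phylogenetic varieties have been found only for particular models on three and four leaves. We solve this problem for every algebraic time-reversible model, any number $\kappa$ of states and any tree. On an open set containing all distributions with invertible transition matrices, the variety is smooth and its ideal is generated by codimension many explicit polynomials of degree at most $6(\kappa-1)$ (Theorem 5.2). We also treat the general time-reversible model (GTR), in which the stationary distribution and the eigenvectors are unknown. We compute the dimension of its variety, find its singular points with simple spectrum, and define it on an explicit dense open subset by a complete intersection of degree $O(\kappa^3)$ (Theorem 5.3).

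## 1. Introduction

A phylogenetic invariant is a polynomial that vanishes on all the distributions produced by a given substitution model on a given tree. For group-based models the ideal of invariants was studied by Sturmfels and Sullivant [SS]. For equivariant models, Draisma and Kuttler [DK] reduced its computation to claw trees. Generating sets are very large, so it is natural to ask for the least number of equations that describe the variety near the points of biological interest. Such complete intersections were given in [CF] for the Kimura 3-parameter model, and in [CFM] for equivariant models satisfying a hypothesis on claw trees.

These results use a group of permutations of the states. Reversible models with arbitrary base frequencies, such as F81 [F], TN93 [TN] and GTR [T], have no such group. Allman and Rhodes [AR] introduced an algebraic version of GTR, in which the transition matrices are reversible and commute. Casanellas, Homs and Torres [CHT] fixed the stationary distribution and the common eigenbasis, and used this basis as a system of coordinates. They found invariants of TN93 on all trees, and equations that define the variety locally for quartets. Local complete intersections for the submodels F81 and F84 on tripods and quartets were then obtained in [CGHKP]. As far as we know, the problem has remained open for larger trees and for general eigenbases.

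We give one construction for all these models and all trees. It describes the variety exactly, as a scheme, wherever certain two-leaf coordinates do not vanish. This open set contains the point of no evolution and every continuous-time distribution of the model. No genericity is required of the stationary distribution or of the eigenvectors. The prime ideal of the variety is the saturation of the ideal that we construct; we do not give generators for it.

For GTR the eigenvectors cannot appear in the equations. We replace them with a rational formula for the transition matrices, which is valid when the rate matrix has simple spectrum and no eigenvector with coordinate sum zero. Some restriction is necessary for such a formula: a point with simple spectrum is singular exactly when a nontrivial permutation of the states preserves the rate matrix.

The eigenbasis coordinates come from [CHT]. From [CFM] we take the induction on the leaves and the choice of the minors of a flattening that contain a distinguished block. The description of the variety as a finite quotient extends the one in [CF]. What is new is a uniform choice of binomials for tripods and for vertices of higher degree, which leaves no extra components in the open set, together with the treatment of GTR.

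Section 2 contains the linear algebra that we need. In Section 3 we define the varieties and study their dimension and smoothness. We list the equations in Section 4 and prove in Section 5 that they suffice. Section 6 specializes them to nucleotide models.

## 2. Background on reversible matrices

Let $\Sigma=\{1,\dots,\kappa\}$, $\kappa\ge2$, and let $R=\mathbb C^\Sigma$ be the algebra of functions on $\Sigma$, with unit $\mathbf 1$. Fix a vector $\pi$ with nonzero entries adding up to one, and put $\Pi=\operatorname{diag}(\pi)$. In applications $\pi$ is positive, but we allow complex entries. We give $R$ the bilinear form
$$\langle f,g\rangle=\sum_s\pi_sf(s)g(s).$$
A matrix $M$ is *reversible* if $M\mathbf 1=\mathbf 1$ and $M$ is self-adjoint, that is, $\Pi M$ is symmetric.

**Definition 2.1.** An *algebraic time-reversible model* $\mathcal M$ consists of $\pi$ and an orthogonal decomposition
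$$R=R_0\oplus R_1\oplus\dots\oplus R_m$$
into nonzero subspaces, with $R_0=\mathbb C\mathbf 1$. Its transition matrices are the matrices $M(\lambda)$, $\lambda\in\mathbb C^m$, that act on $R_a$ as the scalar $\lambda_a$. We always set $\lambda_0=1$.

Choose an orthonormal basis $u_0=\mathbf 1,u_1,\dots,u_{\kappa-1}$ adapted to the decomposition, and write $[i]=a$ if $u_i\in R_a$. Then
$$M(\lambda)_{rs}=\sum_i\lambda_{[i]}\,u_i(r)u_i(s)\pi_s.\tag{1}$$
Put
$$c_{i_1\dots i_d}=\sum_s\pi_s\,u_{i_1}(s)\cdots u_{i_d}(s).$$
Thus $c_{ij0}=\delta_{ij}$ and $u_iu_j=\sum_kc_{ijk}u_k$. Vectors of length $m$ are multiplied entrywise, and $\lambda^b=\prod_a\lambda_a^{b_a}$ for $b\in\mathbb Z^m$.

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb Z^m$. A triple $\tau=(i,j,k)$ of nonzero indices is *admissible* if $c_\tau\ne0$. In that case we set $e_\tau=e_{[i]}+e_{[j]}+e_{[k]}$. Let $\Lambda\subset\mathbb Z^m$ be the lattice generated by $2\mathbb Z^m$ and these vectors, and let
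$$S=\{\sigma\in\{\pm1\}^m:\ \sigma^b=1\text{ for all }b\in\Lambda\}.$$

**Lemma 2.2.** *The matrix $M(\sigma)$ is a permutation matrix if and only if $\sigma\in S$. In that case the permutation preserves $\pi$.*

*Proof.* If $\sigma\in S$, then $\sigma_{[i]}\sigma_{[j]}=\sigma_{[k]}$ whenever $c_{ijk}\neq0$. Hence $M(\sigma)$ is an automorphism of the algebra $R$, so it is a permutation matrix.

Conversely, if $M(\sigma)$ is a permutation matrix, the symmetry of $\Pi M(\sigma)$ shows that it preserves $\pi$ and that its square is the identity. So $\sigma\in\{\pm1\}^m$. Since $M(\sigma)$ is an automorphism of $R$, we get $\sigma^{e_\tau}=1$ for every admissible $\tau$. ∎

## 3. Time-reversible models and their phylogenetic varieties

Throughout, $T$ is a tree with leaves $1,\dots,n$, where $n\ge3$, and with no vertices of degree two. Its sets of edges and of interior vertices are $E$ and $\mathrm{Int}$. Given reversible matrices $M^e$ and a root $o$, the distribution at the leaves is
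$$p_{s_1\dots s_n}=\sum_{(s_v)_{v\in\mathrm{Int}}}\pi_{s_o}\prod_{e=(v\to v')}M^e_{s_vs_{v'}}.\tag{2}$$
By reversibility it does not depend on the root. Setting $M^e=I$ contracts an interior edge $e$. Marginalizing over a leaf deletes that leaf, and a vertex of degree two is suppressed by multiplying the two adjacent matrices.

**Definition 3.1.** The variety $V_{\mathcal M}(T)\subset\mathbb C^{\kappa^n}$ is the Zariski closure of the set of tensors (2) with $M^e=M(\lambda^e)$.

The variety $V_{\rm GTR}(T)$ is the Zariski closure of the set of tensors (2) with $M^e=\exp(t_eQ)$. Here $t_e\ge0$, $\pi$ runs over the positive distributions, and $Q$ runs over the rate matrices with $\Pi Q$ symmetric.

For a model $\mathcal M$ we use the coordinates
$$q_{i_1\dots i_n}=\sum_{s_1,\dots,s_n}p_{s_1\dots s_n}\,u_{i_1}(s_1)\cdots u_{i_n}(s_n).$$
Substituting (1) in (2) gives
$$q_{i_1\dots i_n}=\sum_{(i_e)}\ \prod_{v\in\mathrm{Int}}c_{(i_e)_{e\ni v}}\prod_{e\in E}\lambda^e_{[i_e]},\tag{3}$$
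where the sum is over the labelings of the edges in which the edge at leaf $l$ has label $i_l$.

An index $0$ corresponds to marginalization. We write $q^{xy}_{ij}$ and $q^{xyz}_{ijk}$ for the coordinates with the displayed indices at the leaves $x,y,z$ and index $0$ elsewhere. For each $a\ge1$ choose an index $i_a$ with $[i_a]=a$, and put
$$d^{xy}_a=q^{xy}_{i_ai_a},\qquad d_0^{xy}=1,\qquad t^{xyz}_\tau=q^{xyz}_\tau/c_\tau\quad(\tau\text{ admissible}).$$
Let $\alpha,\beta,\gamma$ be the products of the $\lambda^e$ along the paths from the median of $x,y,z$ to these three leaves. By (3),
$$q^{xyz}_{ijk}=c_{ijk}\,\alpha_{[i]}\beta_{[j]}\gamma_{[k]},\qquad d^{xy}=\alpha\beta.\tag{4}$$
We shall work on the affine open set
$$\Omega=\{d^{xy}_a\ne0\text{ for all }a\text{ and all }x\neq y\}.$$

For GTR we regard $\pi$ as a function of $p$, namely its marginal at leaf 1. Let $P^{xy}$ be the marginal matrix of two leaves, and put $N^{xy}=\Pi^{-1}P^{xy}$ and $N=N^{12}$. For a tensor (2), $N^{xy}$ is the product of the $M^e$ along the path from $x$ to $y$. Let $\Omega_1$ be the open set where $\Pi$ and all the $P^{xy}$ are invertible and $N$ has $\kappa$ distinct eigenvalues.

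### 3.1. Dimension and smoothness for fixed eigenspaces

The group $S^{\rm Int}$ acts freely on the torus of parameters $(\mathbb C^*)^{m|E|}$ by
$$\lambda^e\mapsto\sigma^v\sigma^{v'}\lambda^e\qquad(e=vv'),\tag{5}$$
where $\sigma^v=1$ at the leaves.

**Lemma 3.2.** *For two points of this torus, the following are equivalent:*

1. *they lie in the same orbit;*
2. *they give the same tensor;*
3. *they give the same values to all the $d^{xy}_a$ and $t^{xyz}_\tau$.*

*Proof.* By Lemma 2.2, for $\sigma\in S$ we have $\sigma_{[i_1]}\cdots\sigma_{[i_d]}c_{i_1\dots i_d}=c_{i_1\dots i_d}$. So formula (3) is invariant, and the first condition implies the second. The second clearly implies the third.

Assume the third, and let $\mu^e$ be the ratio of the two parameters at $e$. For an interior vertex $v$ and a leaf $x$, let $\sigma^{v,x}$ be the product of the $\mu^e$ from $v$ to $x$. Then $\sigma^{v,x}\sigma^{v,y}=1$ when $x$ and $y$ lie in different branches at $v$. There are at least three branches, so $\sigma^{v,x}$ is a vector $\sigma^v\in\{\pm1\}^m$ independent of $x$. Taking three leaves with median $v$ in (4) gives $\sigma^v\in S$. Finally, $\mu^{vv'}=\sigma^v\sigma^{v'}$. ∎

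**Theorem 3.3.** *The parametrization induces an isomorphism*
$$(\mathbb C^*)^{m|E|}/S^{\rm Int}\ \cong\ V_{\mathcal M}(T)\cap\Omega.$$
*In particular, $V_{\mathcal M}(T)$ has dimension $m|E|$ and is smooth on $\Omega$.*

*Proof.* The coordinate ring of $V_{\mathcal M}(T)\cap\Omega$ is the algebra of Laurent polynomials generated by the expressions (3) and the inverses of the $d^{xy}_a$. It consists of invariants of $S^{\rm Int}$.

The $d^{xy}_a$ and $t^{xyz}_\tau$ are characters of the torus. By Lemma 3.2 their common kernel is $S^{\rm Int}$, so they generate the character group of the quotient. They are all units of the coordinate ring, because $\alpha^2=d^{xy}d^{xz}/d^{yz}$ shows that $(t^{xyz}_\tau)^2$ is a Laurent monomial in the $d$'s. So the coordinate ring is the whole ring of invariants. ∎

The next consequence compares a model with its submodels on any tree; see [CGHKP] for F81 and F84 inside TN93.

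**Corollary 3.4.** *Let $\mathcal M'$ be obtained from $\mathcal M$ by merging some of $R_1,\dots,R_m$. Let $L$ be the linear space given by $d^{xy}_a=d^{xy}_b$ for all $x\ne y$ and all merged $a,b$. Then $V_{\mathcal M'}(T)$ is an irreducible component of $V_{\mathcal M}(T)\cap L$.*

*Proof.* The preimage of $L$ in the torus is a subgroup containing the torus of $\mathcal M'$. As in Lemma 3.2, it satisfies $\lambda^e_a=\pm\lambda^e_b$ for merged $a,b$. So the torus of $\mathcal M'$ is its identity component, and Theorem 3.3 gives the claim. ∎

### 3.2. Dimension and singular points for GTR

Let $\mathcal P(T)$ be the space of tuples $(\pi,N,(M^e))$ such that:

- $N$ is reversible with respect to $\pi$ and has simple spectrum;
- each $M^e$ is an invertible polynomial in $N$ that fixes $\mathbf 1$;
- the product of the $M^e$ from leaf 1 to leaf 2 is $N$.

The pair $(\pi,N)$ amounts to a symmetric matrix $\Pi N$ with total sum one. One matrix on the path from 1 to 2 is determined by the others. Each remaining matrix is uniquely of the form $I+(N-I)g_e(N)$ with $\deg g_e\le\kappa-2$. Hence $\mathcal P(T)$ is an open subset of an affine space of dimension $\binom\kappa2+(\kappa-1)|E|$. Formula (2) defines a morphism $\phi:\mathcal P(T)\to\Omega_1$.

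**Theorem 3.5.** *The variety $V_{\rm GTR}(T)$ is irreducible of dimension $\binom\kappa2+(\kappa-1)|E|$, and $\phi$ is the normalization of $V_{\rm GTR}(T)\cap\Omega_1$. A point of $V_{\rm GTR}(T)\cap\Omega_1$ is smooth if and only if the identity is the only permutation matrix that commutes with $N$.*

*Proof.* Fix a positive $\pi$ and a real orthonormal basis starting with $\mathbf 1$. Let $Q$ kill $\mathbf 1$ and act on the other basis vectors by real numbers that are close to $-1$ and linearly independent over $\mathbb Q$. Then $Q$ is close to $\mathbf 1\pi^t-I$, so it is a rate matrix. The set $\{\exp(tQ):t\ge0\}$ is Zariski dense in the set of all reversible matrices diagonal in this basis. So $V_{\rm GTR}(T)$ contains the image of every real point of $\mathcal P(T)$ with $\pi>0$, and such points are Zariski dense in $\mathcal P(T)$. Conversely, every GTR distribution is a limit of such images. Thus $V_{\rm GTR}(T)$ is the closure of the image of $\phi$.

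Let $Y\subset\Omega_1$ be the closed subscheme on which $P^{12}$ is symmetric with sum one and all the $N^{xy}$ commute with $N$. The centralizer of $N$ is the finite étale algebra $\mathcal O_Y[N]$. For each edge $e$ this algebra has a unit $K_e$ that pulls back to $(M^e)^2$. It is
$$N^{xy}N^{xz}(N^{yz})^{-1}\qquad\text{or}\qquad N^{xz}N^{yz'}(N^{xy}N^{zz'})^{-1}$$
for suitable leaves, according as $e$ is pendant or interior. The tuples $(M^e)$ of square roots of the $K_e$ in this algebra form a finite étale cover of $Y$. Inside it, $\mathcal P(T)$ is the closed subscheme defined by $M^e\mathbf 1=\mathbf 1$ and (2). Therefore $\phi$ is finite and unramified, with image $V_{\rm GTR}(T)\cap\Omega_1$.

All points of a fibre have the same $\pi$ and $N$, so they belong to the model given by the eigenspaces of $N$. By Lemmas 2.2 and 3.2, the fibre has $|S|^{|\rm Int|}$ points, where $S$ is identified with the group of permutation matrices commuting with $N$. This group is trivial when the entries of $\pi$ are distinct. So $\phi$ is birational onto its image, and it is the normalization.

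Over a smooth point the normalization has one point. Conversely, a finite unramified morphism is a closed immersion over a neighbourhood of any point with a single preimage. Such a point is therefore smooth. ∎

## 4. Equations for the complete intersections

Choose a trivalent tree $\widetilde T$ from which $T$ is obtained by contracting interior edges. Let $T_l$ be the subtree of $\widetilde T$ spanned by the leaves $1,\dots,l$, with vertices of degree two suppressed. We number the leaves so that, for each $l\ge3$, leaf $l$ forms a cherry in $T_l$ with some leaf $y_l$. Such a numbering is found by repeatedly deleting one leaf of a cherry. We also choose a leaf $x_l<l$ different from $y_l$.

By *step $l$* we mean the passage from $T_{l-1}$ to $T_l$. In that step we write $(x,y,z)=(x_l,y_l,l)$. All denominators below are units on the relevant open set, and are to be cleared.

### 4.1. Tripod equations

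We start with the $\kappa^2-m$ nontrivial equations among
$$q^{12}_{ij}=\delta_{ij}\,d^{12}_{[i]}.\tag{6}$$
At step $l$ we attach one equation to each coordinate $q^{xyz}_{ijk}$ with $k\ne0$, other than the $2m$ coordinates $d^{xz}_a$ and $d^{yz}_a$. If $(i,j,k)$ is not admissible, the equation is the appropriate one of
$$q^{xz}_{ik}=\delta_{ik}\,d^{xz}_{[k]},\qquad q^{yz}_{jk}=\delta_{jk}\,d^{yz}_{[k]},\qquad q^{xyz}_{ijk}=0\quad(i,j\ne0).\tag{7}$$

For the admissible triples, fix admissible $\tau_1,\dots,\tau_\rho$ whose vectors $e_{\tau_h}$ form a basis of the $\mathbb F_2$-space $\Lambda/2\mathbb Z^m$. Each admissible $\tau$ determines a subset $J(\tau)\subset\{1,\dots,\rho\}$ with
$$e_\tau\equiv\sum_{h\in J(\tau)}e_{\tau_h}\pmod 2.$$
Consider the list formed by $\tau$ and the $\tau_h$ with $h\in J(\tau)$. Let $X$, $Y$ and $Z$ be the sums of $e_{[i]}$, $e_{[j]}$ and $e_{[k]}$, respectively, over the triples $(i,j,k)$ of this list. Then $X+Y+Z\in2\mathbb Z^m$. The equation attached to $\tau$ is
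$$t^{xyz}_\tau\prod_{h\in J(\tau)}t^{xyz}_{\tau_h}=(d^{xy})^{\frac{X+Y-Z}2}\,(d^{xz})^{\frac{X+Z-Y}2}\,(d^{yz})^{\frac{Y+Z-X}2}.\tag{8}$$
By (4), both sides equal $\alpha^X\beta^Y\gamma^Z$ on the variety.

Suppose the list has $g$ members, so $g\le m+1$. The exponents on the right add up to $3g/2$, and the negative ones add up to at least $-3g/2$. Hence (8) has degree at most $3g\le3m+3$.

### 4.2. Edge invariants

At step $l$, write the marginal on the first $l$ leaves as a matrix $(q_{\mathbf i;jk})$. Here $j,k$ are the indices at $y,z$, and $\mathbf i$ collects the other $l-2$ indices. Call a row *distinguished* if $\mathbf i$ vanishes outside $x$, and call a column distinguished if $k=0$. The distinguished block is $(q^{xy}_{ij})$.

On the variety the matrix has rank at most $\kappa$, because it factors through the state at the vertex of the cherry. Following [CFM, §4.2], we use the minors of order $\kappa+1$ that contain the distinguished block. Their number is
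$$\kappa^{l-1}(\kappa-1)-\kappa^2(\kappa-1).$$
Where the block is invertible, they express every other entry in terms of the distinguished rows and columns.

On $V_{\mathcal M}(T)$ the block is diagonal, and we replace the minors by
$$q_{\mathbf i;jk}=\sum_{h=0}^{\kappa-1}\frac{q_{\mathbf i;h0}\;q^{xyz}_{hjk}}{d^{xy}_{[h]}}\qquad(\mathbf i\text{ not distinguished},\ k\neq0).\tag{9}$$
These equations have degree at most $m+2$.

### 4.3. Equations for the contracted edges

Let $e=vv'$ be an edge of $\widetilde T$ that is contracted in $T$. Choose leaves $x,y$ in the other two branches at $v$, and leaves $z,z'$ in the other two branches at $v'$. For admissible $\tau=(i,j,k)$ put $\eta_\tau=e_{[k]}-e_{[i]}-e_{[j]}$. By (4), the parametrization of $V_{\mathcal M}(\widetilde T)$ satisfies
$$(\lambda^e_a)^2=\frac{d^{xz}_a\,d^{yz'}_a}{d^{xy}_a\,d^{zz'}_a},\qquad(\lambda^e)^{\eta_\tau}=\frac{t^{xyz}_\tau\,t^{zz'x}_\tau}{d^{xz}_{[i]}\,d^{yz'}_{[j]}\,d^{xz}_{[k]}}.\tag{10}$$

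Take the reduced echelon basis of $\Lambda/2\mathbb Z^m\subset\mathbb F_2^m$. Each of its vectors is the class of a sum $\eta$ of at most $\rho$ of the $\eta_{\tau_h}$. Lift it to a vector $b$ with entries in $\{0,\pm1\}$, giving the nonzero entries the same signs as in $\eta$. Then $b=\eta+2\omega$ with $\omega\in\mathbb Z^m$ and $\|2\omega\|_1\le3\rho$.

These $\rho$ vectors, together with $2e_a$ for the non-pivot positions $a$, form a basis $\mathcal B$ of $\Lambda$. Indeed, their determinant is $\pm2^{m-\rho}$, and $2^{m-\rho}$ is the index of $\Lambda$. We attach to $e$ the $m$ equations
$$(\lambda^e)^b=1\qquad(b\in\mathcal B),\tag{11}$$
with the left side written in coordinates by means of (10). They are binomials of degree at most $6m$. They vanish on $V_{\mathcal M}(T)$, where we may take $\lambda^e=1$.

### 4.4. Equations for GTR

For a vector $f$, let $K(f)$ be the matrix with columns $f,Nf,\dots,N^{\kappa-1}f$. Put $w=(1/\pi_s)_s$, and let $\Omega_2\subset\Omega_1$ be the open set where $K(w)$ is invertible.

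Since $\langle w,u\rangle=\sum_su(s)$, a point of $V_{\rm GTR}(T)\cap\Omega_1$ lies in $\Omega_2$ exactly when no right eigenvector of $N$ has coordinate sum zero. This holds for nonuniform $\pi$ and a general eigenbasis. So $\Omega_2$ meets the variety in a dense open subset.

For three leaves, let $p^{xyz}_s$ be the slice of their marginal with state $s$ at $x$, with rows indexed by the state at $y$. Define on $\Omega_2$
$$D_s=\pi_s^{-1}\Pi^{-1}p^{xyz}_s,\qquad f^{xyz}(s)=\operatorname{tr}\big(D_s(N^{yz})^{-1}\big),$$
$$A=K(f^{xyz})K(w)^{-1},\qquad B=N^{yz}(N^{xz})^{-1}A,\qquad C=N^{yz}(N^{xy})^{-1}A.$$
Thus $A$ is the unique matrix that is a polynomial in $N$ and satisfies $Aw=f^{xyz}$. Put also
$$\Delta_s=\Big(D_s-B\operatorname{diag}\big((A_{sr}/\pi_r)_r\big)\,C\Big)(N^{yz})^{-1}.$$

**Lemma 4.1.** *At a point of $\phi^{-1}(\Omega_2)$, the matrices $A,B,C$ are the products of the $M^e$ from the median of $x,y,z$ to these leaves, and $\Delta_s=0$.*

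*Proof.* Let $A',B',C'$ be these products. By (2) and reversibility,
$$D_s=B'\operatorname{diag}\big((A'_{sr}/\pi_r)_r\big)\,C'.\tag{12}$$
Since $N^{yz}=B'C'$, taking traces gives $f^{xyz}=A'w$. Hence $A=A'$, and the other claims follow. ∎

Write $\bar f=(f(r)-f(\kappa))_{r<\kappa}$ for the class of a vector $f$ modulo $\mathbf 1$. For a matrix $M$ put $\bar M=(M_{rs}-M_{\kappa s})_{r,s<\kappa}$. If $M$ preserves the line of $\mathbf 1$, this is the induced map on the quotient.

The equations for GTR are the following.

- **(G1)** $P^{12}$ is symmetric and its entries add up to one.

At each step $l$:

- **(G2)** The first $\kappa-1$ entries of the marginal at $z$ agree with those of $\pi$.
- **(G3)** $\overline{(MN-NM)N^hw}=0$, for $M\in\{N^{xz},N^{yz}\}$ and $0\le h\le\kappa-3$.
- **(G4)** $\overline{(BC-N^{yz})w}=0$.
- **(G5)** For $s<\kappa$, the entries of $\bar\Delta_s$ other than the last diagonal entry vanish.
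- **(G6)** The minors of Section 4.2 vanish. They are now written in any fixed basis of $R$ with $u_0=\mathbf 1$.

For each contracted edge, with leaves as in Section 4.3:

- **(G7)** $\overline{f^{xyz}-f^{xzz'}}=0$.

By Lemma 4.1 and the rank bound of Section 4.2, all of these hold on $V_{\rm GTR}(T)\cap\Omega_2$. The vectors $N^hw$ and $N^hf^{xyz}$ can be written over a common denominator in degree $O(\kappa^2)$. The same holds for $A,B,C$ in degree $O(\kappa^3)$. So all the equations have degree $O(\kappa^3)$, whatever the tree.

## 5. The main results

To prove that a set of equations generates the ideal, we show that its universal solution is given by the parametrization. The first step concerns tripods.

**Lemma 5.1.** *Let $\mathcal O$ be a $\mathbb C$-algebra, and let $(q^{xyz}_{ijk})$ be a tensor over $\mathcal O$ whose coordinates $d^{xy}_a,d^{xz}_a,d^{yz}_a$ are units. Assume that $q^{xy}_{ij}=\delta_{ij}d^{xy}_{[i]}$ and that (7) and (8) hold. Then there are an extension $\mathcal O\subset\mathcal O'$ and vectors $\alpha,\beta,\gamma$ of units of $\mathcal O'$ that satisfy (4).*

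*Proof.* Adjoin square roots $\alpha_a$ of the units $d^{xy}_ad^{xz}_a/d^{yz}_a$. The resulting algebra $\mathcal O'$ is free over $\mathcal O$. Put $\beta=d^{xy}/\alpha$ and $\gamma=d^{xz}/\alpha$, so that $\beta\gamma=d^{yz}$. Then (4) holds for all non-admissible triples.

For admissible $\tau=(i,j,k)$ put
$$\theta_\tau=\frac{t^{xyz}_\tau}{\alpha_{[i]}\beta_{[j]}\gamma_{[k]}}.$$
Equation (8) reads $\theta_\tau\prod_{h\in J(\tau)}\theta_{\tau_h}=1$. Taking $\tau=\tau_h$ gives $\theta_{\tau_h}^2=1$. Consequently $\theta_\tau=\prod_{h\in J(\tau)}\theta_{\tau_h}$ for every admissible $\tau$.

The group $\mu_2=\{\theta\in\mathcal O':\theta^2=1\}$ is a vector space over $\mathbb F_2$. The $e_{\tau_h}$ are independent modulo 2, so there is a homomorphism $\mathbb F_2^m\to\mu_2$ that sends each $e_{\tau_h}$ to $\theta_{\tau_h}$. It sends every $e_\tau$ to $\theta_\tau$. Let $\sigma_a$ be the image of $e_a$. Then $\sigma\alpha,\sigma\beta,\sigma\gamma$ satisfy (4) for all triples. ∎

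**Theorem 5.2.** *Let $\mathcal M$ be any algebraic time-reversible model and $T$ any tree without vertices of degree two. Equations (6)–(9) and (11) generate the ideal of $V_{\mathcal M}(T)\cap\Omega$ in $\mathbb C[\Omega]$. Their number is the codimension $\kappa^n-m|E|$. Their degrees are at most $6m$, and at most $3m+3$ if $T$ is trivalent.*

*Proof.* We have seen that the equations vanish on the variety and have the stated degrees. Step $l$ contributes $\kappa^{l-1}(\kappa-1)-2m$ equations. Together with (6), this gives $\kappa^n-m(2n-3)$. The $2n-3-|E|$ contracted edges bring the total to $\kappa^n-m|E|$, which is the codimension by Theorem 3.3.

Let $\mathcal O$ be the quotient of $\mathbb C[\Omega]$ by the equations, and let $q$ be the tensor over $\mathcal O$ formed by the classes of the coordinates. We claim that, over an extension of $\mathcal O$, the marginal of $q$ on the first $l$ leaves is given by (3) for $T_l$, with parameters that are units. For $l=2$ the tree is a single edge and the claim is (6).

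Assume the claim for $l-1$. Then $q^{xy}_{ij}=\delta_{ij}d^{xy}_{[i]}$, so Lemma 5.1 provides $\alpha,\beta,\gamma$ over a further extension. Let $\lambda$ be the parameter of the edge of $T_{l-1}$ at $y$. Subdivide this edge, and give the parameter $\beta$ to the part at $y$ and $\lambda/\beta$ to the other part. Attach $z$ to the new vertex with parameter $\gamma$. The product from $x$ to the new vertex is then $d^{xy}/\beta=\alpha$.

Let $q'$ be the tensor defined by these parameters on $T_l$. Its marginal on the first $l-1$ leaves agrees with that of $q$. By (4), so does its marginal on $x,y,z$. Thus the two tensors have the same distinguished columns and rows. Both satisfy (9), so their remaining entries agree too. This proves the claim.

We now have parameters for $q$ on $\widetilde T$ over an extension $\mathcal O'$. By (10) and (11), the parameter of each contracted edge lies in the group
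$$S(\mathcal O')=\{\sigma\in(\mathcal O'^*)^m:\ \sigma^b=1\text{ for all }b\in\Lambda\}.$$
The contracted edges form a forest on the interior vertices. We can therefore choose $\sigma^v\in S(\mathcal O')$ with $\sigma^v\sigma^{v'}\lambda^{vv'}=1$ on each contracted edge. Since $\sigma^v_{[i]}\sigma^v_{[j]}\sigma^v_{[k]}c_{ijk}=c_{ijk}$, the substitution (5) does not change the tensor. After it, the contracted edges have parameter 1, so $q$ is given by (3) for $T$.

Hence every polynomial vanishing on $V_{\mathcal M}(T)$ is zero in $\mathcal O'$, and therefore in $\mathcal O$. ∎

**Theorem 5.3.** *For any tree $T$ without vertices of degree two, equations (G1)–(G7) generate the ideal of $V_{\rm GTR}(T)\cap\Omega_2$ in $\mathbb C[\Omega_2]$. Their number is the codimension $\kappa^n-\binom\kappa2-(\kappa-1)|E|$, and their degrees are $O(\kappa^3)$.*

*Proof.* There are $\binom\kappa2+1$ equations in (G1). At each step, (G2)–(G5) contribute
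$$(\kappa-1)\big[1+2(\kappa-2)+1+((\kappa-1)^2-1)\big]=(\kappa-1)(\kappa^2-2)$$
equations. With (G6), step $l$ has $(\kappa-1)(\kappa^{l-1}-2)$ equations. Each contracted edge adds $\kappa-1$. The total is the stated number, which is the codimension by Theorem 3.5.

Let $\mathcal O$ be the quotient of $\mathbb C[\Omega_2]$ by the equations, and let $p$ be the universal tensor. We prove by induction that its marginal on the first $l$ leaves comes from an $\mathcal O$-valued point of $\mathcal P(T_l)$. For $l=2$ this is (G1). In particular, $N$ is reversible and preserves the splitting $\mathcal O^\kappa=\mathcal O\mathbf 1\oplus\mathbf 1^\perp$. Since $w$ is a cyclic vector, the centralizer of $N$ is $\mathcal O[N]$. The induction step has four parts.

*The new two-leaf matrices.* Let $M$ be $N^{xz}$ or $N^{yz}$. By induction and (G2), the marginals at $x,y,z$ equal $\pi$. So $M$ fixes $\mathbf 1$ and preserves $\mathbf 1^\perp$. By the Cayley–Hamilton theorem, the vectors $\bar N^h\bar w$ with $0\le h\le\kappa-2$ form a basis of the quotient by $\mathbf 1$. For these $h$, (G3) gives $\bar M\bar N^h\bar w=\bar N^h\bar M\bar w$. Thus $\bar M$ is a polynomial in $\bar N$. It follows that $M$ commutes with $N$, so $M\in\mathcal O[N]$.

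*The parameters of the tripod.* The matrices $A,B,C$ now lie in $\mathcal O[N]$. They are self-adjoint and have $\mathbf 1$ as an eigenvector. From $\sum_s\pi_sD_s=N^{yz}$ we get
$$\langle A\mathbf 1,w\rangle=\langle\mathbf 1,f^{xyz}\rangle=\kappa=\langle\mathbf 1,w\rangle.$$
Hence $A$ fixes $\mathbf 1$, and so do $B$ and $C$. The image of $BC-N^{yz}$ lies in $\mathbf 1^\perp$, so (G4) gives $(BC-N^{yz})w=0$. As $w$ is cyclic, $BC=N^{yz}$. The definitions of $B$ and $C$ then give $AB=N^{xy}$ and $AC=N^{xz}$. In particular, $A,B,C$ are invertible.

*The three-leaf marginal.* The tripod tensor with parameters $A,B,C$ has the same two-leaf marginals as $p^{xyz}$, and its slices are given by formula (12). Therefore
$$\Delta_s\mathbf 1=0,\qquad\pi^t\Delta_s=0,\qquad\sum_s\pi_s\Delta_s=0.$$
Moreover,
$$\operatorname{tr}\bar\Delta_s=\operatorname{tr}\Delta_s=f^{xyz}(s)-(Aw)(s)=0.$$
So (G5) implies $\bar\Delta_s=0$ for $s<\kappa$. The three identities above then give $\Delta_s=0$ for every $s$. Hence $p^{xyz}$ is this tripod tensor.

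*Gluing.* Let $M'$ be the matrix of the edge of $T_{l-1}$ at $y$. Subdivide this edge with matrices $M'B^{-1}$ and $B$, the latter at $y$, and attach $z$ with matrix $C$. The resulting tensor has the same distinguished rows and columns as the marginal of $p$. Both satisfy (G6), and the distinguished block is invertible. So they coincide, which completes the induction.

Finally, let $e$ be a contracted edge. By the computation in Lemma 4.1, (G7) says that $A(I-M^e)w$ is a multiple of $\mathbf 1$, where $A$ is the product from $x$ to the nearer end of $e$. This vector also lies in $\mathbf 1^\perp$, so it is zero. Since $A$ is invertible and $w$ is cyclic, $M^e=I$. Thus $p$ comes from an $\mathcal O$-valued point of $\mathcal P(T)$, and every polynomial vanishing on $V_{\rm GTR}(T)$ is zero in $\mathcal O$. ∎

## 6. Explicit equations for nucleotide models

In this section $\Sigma=\{\mathtt A,\mathtt G,\mathtt C,\mathtt T\}$, the distribution $\pi$ is positive, and $T$ is trivalent with $n$ leaves.

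### 6.1. The Tamura–Nei model

Put $\pi_{\mathtt R}=\pi_{\mathtt A}+\pi_{\mathtt G}$ and $\pi_{\mathtt Y}=\pi_{\mathtt C}+\pi_{\mathtt T}$. The model TN93 has $m=3$, and $u_1,u_2,u_3$ are proportional to
$$\Big(\tfrac1{\pi_{\mathtt R}},\tfrac1{\pi_{\mathtt R}},-\tfrac1{\pi_{\mathtt Y}},-\tfrac1{\pi_{\mathtt Y}}\Big),\qquad\Big(\tfrac1{\pi_{\mathtt A}},-\tfrac1{\pi_{\mathtt G}},0,0\Big),\qquad\Big(0,0,\tfrac1{\pi_{\mathtt C}},-\tfrac1{\pi_{\mathtt T}}\Big).$$
Suppose that $\pi_{\mathtt R}\ne\pi_{\mathtt Y}$, $\pi_{\mathtt A}\ne\pi_{\mathtt G}$ and $\pi_{\mathtt C}\ne\pi_{\mathtt T}$. The admissible triples are $111$, $222$, $333$ and the permutations of $122$ and $133$. Take the first three as $\tau_1,\tau_2,\tau_3$. Omitting the superscript $xyz$, equations (8) are the nine cubics
$$t_{aaa}^2=d^{xy}_ad^{xz}_ad^{yz}_a\qquad(a=1,2,3),$$
$$t_{111}t_{1aa}=d^{xy}_1d^{xz}_1d^{yz}_a,\qquad t_{111}t_{a1a}=d^{xy}_1d^{yz}_1d^{xz}_a,\qquad t_{111}t_{aa1}=d^{xz}_1d^{yz}_1d^{xy}_a\qquad(a=2,3).$$
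The variety has dimension $6n-9$. On $\Omega$ it is defined by:

- $13+33(n-2)$ equations of degree one;
- $9(n-2)$ cubics as above;
- $4^n-16-48(n-2)$ equations (9), of degree at most five.

For special $\pi$ the list of admissible triples is shorter, and Theorem 5.2 applies with that list.

### 6.2. The Felsenstein models

The model F84 is obtained from TN93 by merging $R_2$ and $R_3$. The model F81 is obtained by merging $R_1$, $R_2$ and $R_3$. Their varieties have dimensions $4n-6$ and $2n-3$. By Corollary 3.4, on every tree they are irreducible components of linear sections of the TN93 variety. For $\pi$ as above, their binomials are the same nine cubics, with the subscripts of the $d$'s merged accordingly.

### 6.3. The general time-reversible model

The variety $V_{\rm GTR}(T)$ has dimension $6n-3$, and Theorem 5.3 gives $4^n-6n+3$ equations. Consider a distribution with positive branch lengths whose rate matrix $Q$ has four distinct eigenvalues. It lies in $\Omega_2$ unless a right eigenvector of $Q$ has coordinate sum zero. By Theorem 3.5, it is a singular point exactly when a nontrivial permutation of the nucleotides preserves $Q$. In particular, it is singular whenever $Q$ is strand symmetric, that is, invariant under $(\mathtt{AT})(\mathtt{CG})$.

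## References

[AR] E. S. Allman and J. A. Rhodes, *Phylogenetic invariants for stationary base composition*, J. Symbolic Comput. 41 (2006).

[CF] M. Casanellas and J. Fernández-Sánchez, *Geometry of the Kimura 3-parameter model*, Adv. in Appl. Math. 41 (2008).

[CFM] M. Casanellas, J. Fernández-Sánchez and M. Michałek, *Complete intersection for equivariant models*, Adv. Math. 315 (2017); arXiv:1512.07174.

[CGHKP] M. Casanellas, J. Garbett, R. Homs, A. Korchmaros and N. C. Paul, *Computing phylogenetic invariants for time-reversible models: from TN93 to its submodels*, arXiv:2505.20526.

[CHT] M. Casanellas, R. Homs Pons and A. Torres, *A novel algebraic approach to time-reversible evolutionary models*, arXiv:2309.02276.

[DK] J. Draisma and J. Kuttler, *On the ideals of equivariant tree models*, Math. Ann. 344 (2009).

[F] J. Felsenstein, *Evolutionary trees from DNA sequences: a maximum likelihood approach*, J. Mol. Evol. 17 (1981).

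[SS] B. Sturmfels and S. Sullivant, *Toric ideals of phylogenetic invariants*, J. Comput. Biol. 12 (2005).

[T] S. Tavaré, *Some probabilistic and statistical problems in the analysis of DNA sequences*, Lectures Math. Life Sci. 17 (1986).

[TN] K. Tamura and M. Nei, *Estimation of the number of nucleotide substitutions in the control region of mitochondrial DNA in humans and chimpanzees*, Mol. Biol. Evol. 10 (1993).
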